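\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title[Zeros in random linear systems]{Distribution of zeros in random linear systems of positive line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a positive line bundle over a compact complex manifold $M$ of dimension $m$. Shiffman and Zelditch proved that the zeros of one random section of $L^N$ become uniformly distributed. We prove the same for \emph{every} section, and every complete intersection, in a random subspace of $H^0(M,L^N)$ of dimension $o(N^m)$. This range is optimal. For a subspace of relative dimension $\alpha$, we show that the largest asymptotic discrepancy in codimension $\ell$ is exactly $\min(1,\ell\alpha)$, and in codimension one we find all the limit currents.
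\end{abstract}

\maketitle

\section{Introduction}

We study the zeros of the worst member of a random linear system. Take first $M=\C\PP^m$ with its hyperplane bundle. By a theorem of Shiffman and Zelditch \cite[Theorem 1.1]{SZ1}, the zeros of a random $\mathrm{SU}(m+1)$ polynomial of degree $N$ almost surely become uniformly distributed. Suppose that we draw $k_N$ such polynomials, inspect them, and then choose $\ell$ linear combinations whose common zeros are as uneven as possible. How large must $k_N$ be for this to have any effect, and how large is the effect? We answer both questions for all positive line bundles.

Let $(L,h)$ be a Hermitian holomorphic line bundle with curvature $\omega=c_1(h)>0$ over a compact connected complex manifold $M$ of dimension $m$. Volumes refer to $dV=\omega^m/c_1(L)^m$, and $\bar\chi=\int\chi\,dV$. We give $H_N=H^0(M,L^N)$ its $L^2$ inner product and put $d_N=\dim H_N$. A \emph{random linear system} is a Haar distributed subspace $\V_N\subset H_N$ of a given dimension $k_N\ge1$. Independence for different $N$ is not needed.

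For $1\le\ell\le m$, let $\G_\ell(\V_N)$ be the set of $\ell$-dimensional subspaces $S\subset\V_N$ whose common zero set has codimension $\ell$. Let $Z_S$ be the current of integration over this set, with multiplicities. Its normalized volume measure is the probability measure
$$\mu_S=\frac{Z_S\wedge\omega^{m-\ell}}{N^\ell c_1(L)^m}.$$
The theorem of Shiffman and Zelditch is the case $k_N=1$ of our first result.

\begin{theo}\label{threshold}
If $k_N=o(N^m)$, then almost surely
$$\sup_{S\in\G_\ell(\V_N)}\big|(N^{-\ell}Z_S-\omega^\ell,\phi)\big|\to0$$
for all $\ell$ and all continuous $(m-\ell,m-\ell)$ forms $\phi$. If $k_N\neq o(N^m)$, then almost surely this convergence fails in every codimension.
\end{theo}

Theorem \ref{rate} below gives a rate, and shows that equidistribution persists in all balls of volume much larger than $(k_N+\log N)/N^m$. Our main result gives the exact discrepancy over the whole range of dimensions.

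\begin{theo}\label{sharp}
Suppose that $k_N/d_N\to\alpha\in[0,1]$, and let $1\le\ell\le m$.

{\rm(a)} Almost surely, for every continuous $\chi:M\to[0,1]$,
$$\limsup_{N\to\infty}\ \sup_{S\in\G_\ell(\V_N)}|\mu_S(\chi)-\bar\chi|\le\min(1,\ell\alpha).$$

{\rm(b)} If $0<\beta<\min(1,\ell\alpha)$, there is an open set $U$ with $\vol U>\beta$ such that almost surely, for all large $N$, some $S\in\G_\ell(\V_N)$ has no common zero in $U$.
\end{theo}

For divisors we can name every limit. Recall that $u$ is $\omega$-psh if it is quasi-plurisubharmonic and $\omega_u:=\omega+dd^cu\ge0$, where $dd^c=\frac{\sqrt{-1}}\pi\partial\bar\partial$.

\begin{theo}\label{limits}
Suppose that $k_N/d_N\to\alpha$. Almost surely, the cluster points of the sequences $\frac1NZ_{s_N}$ with $0\ne s_N\in\V_N$ are exactly the currents $\omega_u$ with
$$u\ \text{$\omega$-psh},\qquad\sup u=0,\qquad\vol\{u<0\}\le\alpha.$$
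Each of them is the limit of a full sequence of this kind.
\end{theo}

We also strengthen the theorem on random orthonormal bases \cite[Theorem 1.2]{SZ1}.

\begin{cor}\label{onb}
For almost every sequence of Haar random orthonormal bases of the $H_N$, Theorem \ref{sharp}(a) holds with the supremum also taken over all subspaces spanned by $k_N$ basis vectors. In particular $\frac1NZ_{s_N}\to\omega$ whenever each $s_N\ne0$ is a linear combination of $o(N^m)$ basis vectors.
\end{cor}

The main step towards Theorem \ref{sharp} is a deterministic description of the systems of $m$ equations whose solutions are unevenly distributed. The degree of an algebraic set means the sum of the degrees of its components.

\begin{prop}\label{structure}
Let $\chi:M\to[0,1]$ be smooth and let $0<\delta'<\delta$. There are $\theta,C>0$ and, for large $N$, algebraic sets $X_N\subset H_N^m$ with
$$\operatorname{codim}X_N\ge\delta'd_N,\qquad\deg X_N\le\exp(C\sqrt N\,d_N),$$
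having the following property. Every $s\in H_N^m$ with $\|s\|\le1$, finitely many zeros, and $\mu_s(\chi)\ge\bar\chi+\delta$ lies within distance $e^{-\theta N}$ of $X_N$.
\end{prop}

We close with some related work. The theorem of \cite{SZ1} was extended to common zeros, with rate $O(N^{-1}\log N)$, by Dinh and Sibony \cite{DS}. See \cite{SZ2,Gu} for variances and central limit theorems, \cite{BCM} for other distributions, and \cite{BCLM} for degeneracy loci. These results concern a typical section or tuple, and we know of no earlier one that is uniform over a linear system. The closest is the bound $\exp(-cN^{m+1})$ of Shiffman, Zelditch and Zrebiec \cite{SZZ} for deviations of a random divisor. Their estimates and a net argument would give the convergence in Theorem \ref{threshold} for $\ell=1$, but not the constants in Theorems \ref{sharp} and \ref{limits}.

Our use of nets follows Milman's proof of Dvoretzky's theorem (see \cite{Ve}). Section \ref{small} combines quantitative transversality in the sense of Donaldson \cite{Do} with a Peierls argument. Section \ref{uneven} is modeled on two ideas from algebraic geometry: dynamic intersections \cite[Chapter 11]{Fu}, and the counting of sections by leading monomials \cite{KK}. Contact sets such as $\{u=0\}$ appear in Finski's work on small Toeplitz eigenvalues \cite{Fi}. We do not obtain an analogue of Theorem \ref{limits} for $\ell\ge2$.

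\section{Background}

\subsection{Notation and standard estimates}

We write $|s|$ for the pointwise norm and $\|s\|$ for the $L^2$ norm of a section or tuple. Put $D_N=N^mc_1(L)^m$, so that $d_N\sim D_N/m!$. Constants $C,c>0$ are independent of $N$ and may change from line to line, and $N$ is always large. All our arguments apply along subsequences of $N$.

A \emph{standard Gaussian} section has independent standard complex Gaussian coordinates in an orthonormal basis. We realize $\V_N$ as the image of a map $G:\C^{k_N}\to H_N$ with independent standard Gaussian columns. For any linear map $Q$ from $H_N$ to a Hilbert space,
\begin{equation}\label{gauss}
\|QG\|\le C\|Q\|_{HS}+C\|Q\|(\sqrt{k_N}+t)
\end{equation}
outside an event of probability $e^{-t^2}$; see \cite{Ve}.

We use three facts about the Bergman kernel.

\smallskip
(B1) On the diagonal it equals $d_N(1+O(1/N))$ \cite{Ze}. Also $|\nabla^js|\le C_jN^{(m+j)/2}\|s\|$ for $s\in H_N$.

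(B2) There is $\rho_0$ such that, for a standard Gaussian $\sigma$ and points $z_i$ at mutual distances at least $\rho_0/\sqrt N$, the vector $d_N^{-1/2}(\sigma(z_i),N^{-1/2}\nabla\sigma(z_i))_i$ has covariance at least $c\,\mathrm{Id}$. Indeed, the diagonal blocks are uniformly positive definite \cite{BSZ}, and the others are $O(e^{-c\sqrt N\,{\rm dist}(z_i,z_j)})$ by \cite{MM}.

(B3) If $U$ is open and $\vol U>\beta$, there are subspaces $E_N\subset H_N$ of dimension at least $(\beta+c)d_N$ whose orthogonal projections satisfy $\|P_{E_N}s\|^2\le2\int_U|s|^2dV$ for all $s\in H_N$. To see this, take a Toeplitz operator with smooth symbol between $0$ and $1_U$ and close to $1_U$. Let $E_N$ be its spectral subspace for $[\frac12,1]$, and apply the Szeg\H o limit theorem \cite[Theorem 13.13]{BG}.

\subsection{Perturbation and interpolation}

\begin{lem}\label{perturb}
Let $s\in H_N^m$, $\|s\|\le2$ and $0<\eta\le1$. Put $g=s+\eta\sigma$, where $\sigma$ is a standard Gaussian $m$-tuple.

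{\rm(a)} Almost surely $g$ has $D_N$ simple zeros. The probability that $|\det\nabla g|<t$ at one of them is at most $Ct^2\eta^{-2m}$.

{\rm(b)} For smooth $\chi$ we have $E|\mu_g(\chi)-\bar\chi|\le C_\chi N^{-1}\log(N/\eta)$. If $s_1,\dots,s_\ell$ span an element $S$ of $\G_\ell(H_N)$ and are left unperturbed, the same bound holds for $E|\mu_g(\chi)-\mu_S(\chi)|$.
\end{lem}

\begin{proof}
Part (a) follows from Bertini's theorem and the Kac--Rice formula, since the real Jacobian is $|\det\nabla g|^2$ and $g(z)$ has density at most $C\eta^{-2m}$. For (b), let $Y_j$ be the cycle cut out by $g_1,\dots,g_j$. The Poincar\'e--Lelong formula gives
$$(Y_j-NY_{j-1}\wedge\omega,\chi\omega^{m-j})=\int_{Y_{j-1}}\log|g_j|\,dd^c\chi\wedge\omega^{m-j}.$$
The mass of $Y_{j-1}$ is $O(N^{j-1})$, and $E\big|\log|g_j(z)|\big|\le C\log(N/\eta)$. Average over $g_j$ first, divide by $N^j$ and sum over $j$.
\end{proof}

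\begin{lem}\label{interp}
There is an integer $C_0=C_0(m)\ge1$ such that the following holds for large $n$. Let $g\in H_n^m$ with $\|g\|\le2$, let $A\ge j\ge(m+1)n$, and let $z$ be a zero of $g$ with $|\det\nabla g(z)|\ge1/A$. Then some $e\in H_j$ with $|e(z)|=1$ and $\|e\|\le A^{C_0}$ vanishes at all other zeros of $g$.
\end{lem}

\begin{proof}
By (B1) and Taylor's formula, $|g(y)|\ge A^{-C}{\rm dist}(y,z)$ on a ball of radius $A^{-C}\le1/j$ about $z$, with $C=C(m)$. Cut off a local frame of $L^j$ on this ball. Correct it by H\"ormander's $\bar\partial$ estimate for the singular metric $h^j|g|^{-2m}$, whose curvature is at least $(j-mn)\omega\ge n\omega$. The correction has norm at most $A^{C'}$, with $C'=C'(m)$. It vanishes at every zero of $g$, because $|g|^{-2m}$ is not integrable there.
\end{proof}

\section{Zeros in small linear systems}\label{small}

The currents $N^{-\ell}Z_S$ have bounded mass. Hence the convergence in Theorem \ref{threshold} follows from the next result. The converse follows from Theorem \ref{sharp}(b) along a subsequence.

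\begin{theo}\label{rate}
There is $C=C(M,L,h)$ such that almost surely, for large $N$,
$$\big|(N^{-\ell}Z_S-\omega^\ell,\phi)\big|\le C\Big(\frac{k_N+\log N}{N^m}+\frac{r^{2m-2}}N\Big)$$
for all $S\in\G_\ell(\V_N)$, all $r\ge N^{-1/2}$, and all forms $\phi$ supported in a ball of radius $r$ with $|\nabla^j\phi|\le r^{-j}$ for $j=0,1,2$.
\end{theo}

\subsection{Bad cells}

In the proof we use the rescaled metric $\Omega=N\omega$ and write $k=k_N$, $k'=k+\log N$. Let $\Lambda\subset M$ be a maximal $1$-separated set. Two of its points are \emph{adjacent} if their distance is at most $4$; this graph has bounded degree. Let $\{\psi_x\}_{x\in\Lambda}$ be a partition of unity with bounded $C^2$ norms, subordinate to the \emph{cells} $B(x,2)$.

Each $S$ has a basis $s=d_N^{-1/2}Gy$, where $y$ is an orthonormal $\ell$-frame in $\C^k$. Given constants $K$ and $\ep$, call $x\in\Lambda$ \emph{good} for $y$ if
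$$\int_{B(x,3)}|s|^2\Omega^m\le K\qquad\text{and}\qquad|s|+\varsigma(\nabla s)\ge\ep\ \text{ on }B(x,2),$$
where $\varsigma$ is the $\ell$-th singular value. Otherwise $x$ is \emph{bad}.

\begin{lem}\label{bad}
For every $A>0$ there are $K,\ep,C$ such that, for each $T\subset\Lambda$, the probability that some frame $y$ makes all points of $T$ bad is at most $e^{Ck-A|T|}$.
\end{lem}

\begin{proof}
We may assume $|T|\ge k$. Apply (\ref{gauss}) to the operator of restriction to the balls $B(x,3)$, $x\in T$. Outside an event of probability $e^{-A|T|}$,
$$\sum_{x\in T}\int_{B(x,3)}|d_N^{-1/2}Gv|^2\,\Omega^m\le C_A|T|\,|v|^2\qquad(v\in\C^k).$$
Put $K=4\ell C_A$. Fix an $\ep$-net of frames, of size $(C/\ep)^{2\ell k}$. Given $y$, let $s'$ be the tuple attached to a nearest frame of the net. For at least half of the $x\in T$, the integrals of $|s|^2$ and $\ep^{-2}|s-s'|^2$ over $B(x,3)$ are both at most $K$. Among these choose $n=\lceil c|T|\rceil$ points whose cells are $\rho_0$-separated.

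Suppose these points are bad. By interior estimates, each of the $n$ cells has a point, in a fixed $\ep$-net of size $C\ep^{-2m}$, at which the $1$-jet of $s'$ has norm at most $C_K$ and lies within $C_K\ep$ of
$$\{(v,J):v=0,\ \operatorname{rank}J<\ell\}.$$
This variety has complex codimension $\ell+(m-\ell+1)=m+1$. By (B2), the total probability is at most
$$(C/\ep)^{2\ell k}\,2^{|T|}\,(C_K\ep^{-2m}\ep^{2m+2})^n.$$
Now take $\ep$ small.
\end{proof}

A \emph{cluster} is a connected component of the set of bad points. Let $\Lambda_0$ be the part of $\Lambda$ in a ball of integer radius centered on $\Lambda$, and put $n_0=|\Lambda_0|$. There are at most $(en_0/b)^be^{C't}$ sets of size $t$ with $b$ components, all meeting $\Lambda_0$. Here $C'$ depends only on the degree of the graph. Apply Lemma \ref{bad} with $A=C'+1$, and sum over the polynomially many choices of $\Lambda_0,b,t$. Outside an event of probability $N^{-2}$, for every $y$ and $\Lambda_0$, any $b$ clusters meeting $\Lambda_0$ have total size at most
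$$Ck'+b\log(en_0/b).$$
By the Borel--Cantelli lemma we may assume this from now on.

List the sizes of the clusters meeting $\Lambda_0$ as $t_1\ge t_2\ge\cdots$. Let $b_0$ be the last index with $t_b>2\log(en_0/b)$, or $0$ if there is none. Call the first $b_0$ clusters \emph{large} and the others \emph{small}. Then
\begin{equation}\label{clusters}
\sum_{b\le b_0}t_b\le Ck',\qquad\sum_{b>b_0}t_b^3\le8\sum_{b\le n_0}\log^3\frac{en_0}b\le Cn_0.
\end{equation}

\subsection{Proof of Theorem \ref{rate}}

Put $u=\log|s|$. Off the zero set define
$$\Theta=\Omega+dd^cu\ge0,\qquad R_j=u\sum_{i<j}\Theta^i\wedge\Omega^{j-1-i}\quad(1\le j\le\ell).$$
The forms $R_j$ are integrable, and the Poincar\'e--Martinelli formula \cite{GK} gives
$$dd^cR_j=\Theta^j-\Omega^j\quad(j<\ell),\qquad dd^cR_\ell=Z_S-\Omega^\ell.$$
On a good cell $\Theta\le C|s|^{-2}\Omega$, and $\{|s|<t\}$ has volume at most $Ct^{2\ell}$. So each $R_j$ has bounded mass there.

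Let $T$ be a union of clusters, and let $\psi_T$ be the sum of the $\psi_x$ over $T$ and its neighbors. Then $\psi_T=1$ on the cells of $T$, and its derivatives are supported in $O(|T|)$ good cells. Integration by parts gives
\begin{equation}\label{mass}
\int\psi_TZ_S\wedge\Omega^{m-\ell}+\sum_{j<\ell}\int\psi_T\Theta^j\wedge\Omega^{m-j}\le C|T|.
\end{equation}

Suppose $T$ is one small cluster, of size $t=O(\log N)$. Near it $\Omega=dd^c\varrho$ with $|\varrho|+|d\varrho|\le Ct^2$. The boundary of the union of its cells is covered by good cells. The maximum principle for $u+\varrho$ therefore gives $u\le Ct^2$ on the support of $\psi_T$. By (\ref{mass}),
$$\int\psi_TR_\ell\wedge\Omega^{m-\ell+1}=(Z_S-\Omega^\ell,\psi_T\varrho\,\Omega^{m-\ell})+O(t^3)=O(t^3).$$
Since $|u|=2u^+-u$, another use of (\ref{mass}) shows that $R_\ell$ has mass $O(t^3)$ on the cells of $T$.

Now put $\tilde\phi=N^{m-\ell}\phi$. In the rescaled metric $|\nabla^j\tilde\phi|\le(\sqrt Nr)^{-j}\le1$. Choose $\Lambda_0$ to contain the centers of all cells meeting its support, with $n_0\le C(Nr^2)^m$. Let $T$ be the union of the large clusters. Then
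$$(Z_S-\Omega^\ell,\tilde\phi)=(Z_S-\Omega^\ell,\psi_T\tilde\phi)+\big(R_\ell,dd^c((1-\psi_T)\tilde\phi)\big).$$
By (\ref{clusters}) and (\ref{mass}), the first term and the terms in which $\psi_T$ is differentiated are $O(k')$. The remaining term involves only good cells and small clusters, and is $O(n_0/Nr^2)$. Division by $N^m$ proves the theorem.\qed

\medskip\noindent{\it Remark.} For $k_N\ge\log N$ the scale in Theorem \ref{rate} is optimal. Let $q=\lfloor ck_N^{1/m}\rfloor$ with $c$ small. The sections vanishing to order $q$ at a fixed point have no other base point, and $\V_N$ meets them in a Haar random subspace of dimension at least $\ell$. So some $Z_S$ has multiplicity at least $q^\ell$ there. By Lelong's inequality it is not equidistributed in the ball of radius $c'\sqrt{q/N}$, whose volume is of order $k_N/N^m$.

\section{Systems with unevenly distributed zeros}\label{uneven}

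We now prove Proposition \ref{structure}. An exponentially small random perturbation of $s$ has nearly equidistributed zeros, so about $\delta D_N$ of them must be unstable. We show that, near such zeros, the last equation is exponentially small at points determined by the other $m-1$ equations and a limited amount of discrete data. This imposes about $\delta D_N/m!\sim\delta d_N$ conditions on the last equation. We begin with the count.

\subsection{Counting conditions}

Put $C_1=(m+1)C_0+2$. Fix an integer $p>C_1$ and $\ep>0$, and set
$$\eta=e^{-\ep N},\qquad\A=\{a\in\Z_{\ge0}^m:a_1+\dots+a_m\le p-C_1\}.$$
For $f\in H_N$ and $g\in H_N^m$ write $g_a=g-\eta af$. Constants $C$ may now depend on $p$, but those implicit in $O(1/p)$ depend only on $m$.

\begin{lem}\label{count}
Suppose $\|f\|\le1$ and $\|g_a\|\le2$. For each $a\in\A$ let $\Gamma_a$ be a set of at least $\gamma D_N$ zeros of $g_a$ at which
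\begin{equation}\label{nondeg}
|\det\nabla g_a|\ge\eta^{m+1},\qquad|f|\ge N^{-2m-2}.
\end{equation}
Let $W\subset H_N$ be a subspace such that $|w|\le\eta^{1-1/p}\|w\|$ on $\Gamma=\bigcup\Gamma_a$ for all $w\in W$. Then $\operatorname{codim}W\ge(\gamma-O(1/p))d_N$ for $N\ge N_0(p,\ep)$.
\end{lem}

\begin{proof}
Given a sequence of such data with $N\to\infty$, it suffices to prove the bound along a subsequence. We construct two subspaces of $H_{N'}$, $N'=(p+m+1)N$, that meet only in $0$.

\emph{Sections that are large on $\Gamma$.} Let $P_a$ be the Lagrange polynomials of degree $p-C_1$ for the grid $\A$. For $z\in\Gamma_a$, Lemma \ref{interp} applied to $g_a$ gives $e_z\in H_{(C_1+m+1)N}$ with $\|e_z\|\le\eta^{2-C_1}$. The section $e_zf^{p-C_1}P_a(g/\eta f)$ has size at least $N^{-C}$ at $z$ and vanishes on the rest of $\Gamma$. The $\Gamma_a$ are disjoint, so these sections span a space $E\subset H_{N'}$ with
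\begin{equation}\label{large}
\begin{gathered}
\dim E=|\Gamma|\ge p^m(\gamma-O(1/p))d_N,\\
\|\sigma\|\le N^C\eta^{2-p}\max_\Gamma|\sigma|\quad(\sigma\in E).
\end{gathered}
\end{equation}

\emph{Approximate leading terms of $W$.} Let $n=\lfloor N/p\rfloor$. By Lemma \ref{perturb}(a) there is $\tau\in H_n^m$, $\|\tau\|\le1$, whose zero set $Z$ consists of $D_n$ points with $|\det\nabla\tau|\ge N^{-C}$. For $y\in Z$ let $e_y$ denote a section given by Lemma \ref{interp} for $\tau$, in whichever degree is needed. Its norm is at most $N^C$. Near $y$ choose a frame of $L$, of length $1$ at $y$, from a bounded family. Then $\tau$ gives local coordinates, and we expand sections as $\sigma=\sum_I\sigma_I(y)\tau^I$. For bounded $|I|$ we have $|\sigma_I(y)|\le N^C\|\sigma\|$.

Order the multi-indices by degree and then lexicographically. Let $I_1<\dots<I_J$ be those of degree at most $p-m-1$. Define $A_i:H_N\to\C^Z$ by $A_i\sigma=(\sigma_{I_i}(y))_y$. Starting from $W_1=W$, we construct subspaces $W_1\supset\dots\supset W_{J+1}$.

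Given $W_i$, pass to a subsequence so that, for each integer $b$, the number of singular values of $A_i|_{W_i}$ that are at least $N^{-b}$ is $(\beta_i(b)+o(1))d_N$. Let $\beta_i=\sup_b\beta_i(b)$. If $b_N\to\infty$ slowly enough, then $(\beta_i+o(1))d_N$ singular values are at least $N^{-b_N}$. Let $W_{i+1}$ be the orthogonal complement in $W_i$ of the corresponding singular vectors. Thus $A_1,\dots,A_i$ have norm $O(N^{-\infty})$ on $W_{i+1}$.

The sections $e_y\tau^{I_i}\in H_N$ have a block triangular matrix of coefficients, with $J$ blocks. They span a space of dimension $JD_n\ge(1-O(1/p))d_N$ on which $\|\sigma\|\le N^C\max_i|A_i\sigma|$. This space meets $W_{J+1}$ only in $0$, so $\dim W_{J+1}=O(1/p)d_N$. Hence for a fixed large $b$,
$$d_N\sum_i\beta_i(b)\ge\dim W-O(1/p)d_N.$$
Let $Z_i$ be the set of $y\in Z$ for which some unit vector $w=w_{i,y}\in W_i$ has $|w_{I_i}(y)|\ge N^{-b}/(2D_n)$. The other rows of $A_i|_{W_i}$ together have norm less than $N^{-b}$. So $|Z_i|$ is at least the number of singular values that are at least $N^{-b}$, and $\sum|Z_i|\ge\dim W-O(1/p)d_N$.

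\emph{Sections that are small on $\Gamma$.} Consider
$$e_y\,w_{i,y}^p\,\tau^I\in H_{N'},\qquad 1\le i\le J,\quad y\in Z_i,\quad I\in\{0,\dots,p-1\}^m.$$
Here $e_y$ has degree $(m+1)N-|I|n\ge(m+1)n$, as Lemma \ref{interp} requires. Up to errors $O(N^{-\infty})$, the coefficients of this section at indices below $pI_i+I$ vanish on $Z$, and the coefficient at $pI_i+I$ is supported at $y$, where it has size at least $N^{-C}$. The indices $pI_i+I$ are distinct. Up to $O(N^{-\infty})$ we again have a block triangular matrix with boundedly many blocks, and its inverse has norm at most $N^C$.

These sections therefore span a space $W'$ of dimension at least $p^m(\dim W-O(1/p)d_N)$, and the coordinates of $\sigma\in W'$ in this basis are at most $N^C\|\sigma\|$. The hypothesis on $W$ gives $|\sigma|\le N^C\eta^{p-1}\|\sigma\|$ on $\Gamma$. By (\ref{large}), $E\cap W'=0$. Hence
$$\dim E+\dim W'\le d_{N'}\le p^m(1+O(1/p))d_N,$$
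which is the assertion.
\end{proof}

\subsection{Unstable zeros}

Embed $M$ in $\C\PP^q$, with generic homogeneous coordinates $T_0,\dots,T_q$, and put $x_j=T_j/T_0$. Let $\HH\subset M$ be cut out by $2q+1$ generic hyperplanes, one of which is $T_0=0$. The complement of these hyperplanes is hyperbolically embedded \cite{Gr}. Thus every holomorphic map $\psi$ from the unit disc to $M\setminus\HH$ satisfies
\begin{equation}\label{hyp}
{\rm dist}(\psi(t),\psi(0))\le C|t|\qquad(|t|\le\tfrac12).
\end{equation}
Put $\lambda=e^{-\sqrt N}$. Let $\mathcal F$ be the set of sections of norm at most $1$ whose coordinates in a fixed orthonormal basis lie in $\lambda\Z[\sqrt{-1}]$.

Let $s$ be as in Proposition \ref{structure}. We choose $p$ large, then $r_0$ small, then $\ep$ small, all independently of $s$ and $N$. We claim that there are $f\in\mathcal F$ and $g\in H_N^m$ such that for all $a\in\A$:
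\begin{itemize}
\item[(i)] $\|g_a-s\|\le N^m\eta$;
\item[(ii)] $g_a$ has $D_N$ zeros, all satisfying (\ref{nondeg}) and none on $\HH$;
\item[(iii)] $\mu_{g_a}(\chi)\le\bar\chi+1/p$, and at most $D_N/p$ zeros of $g_a$ are within $r_0$ of $\HH$.
\end{itemize}

Take $g=s+\eta\sigma$, and obtain $f$ by rounding the coordinates of $N^{-m-1}\sigma_0$, where $\sigma,\sigma_0$ are independent standard Gaussians. With probability $1-o(1)$ we have $\|f\|\le1/N$, (i), and the first bound in (\ref{nondeg}), by Lemma \ref{perturb}(a). Almost surely no zero lies on $\HH$. For $a=0$ the second bound in (\ref{nondeg}) fails with probability $O(D_NN^{-2m})$, by independence. For other $a$, the laws of $(f,g_a)$ and $(f,g)$ differ by $o(1)$ in total variation, since $\|f\|\to0$. Finally apply Lemma \ref{perturb}(b) to $\chi$, and to a cutoff function of mean less than $1/2p$ that equals $1$ within $r_0$ of $\HH$. It shows that (iii) fails with probability at most $C\ep+o(1)$, with $C$ independent of $\ep$. This proves the claim.

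Call a zero of $g_a$ \emph{stable} if its component in $\{|g_a|<\eta\lambda^{-1/2}\}$ has diameter at most $1/N$. By (i) and Rouch\'e's theorem, such a component contains equally many zeros of $s$ and $g_a$. If $g_a$ has $n_a$ unstable zeros, then
$$\delta-1/p\le\mu_s(\chi)-\mu_{g_a}(\chi)\le n_a/D_N+O(1/N).$$
Let $\Gamma_a$ be the set of unstable zeros at distance at least $r_0$ from $\HH$. We conclude that
\begin{equation}\label{many}
|\Gamma_a|\ge(\delta-3/p)D_N.
\end{equation}

\subsection{Sample points}

For any $f\in\mathcal F$, $U\in GL_m(\C)$ and $g\in H_N^m$, write $Ug=(g',g'')\in H_N^{m-1}\times H_N$. Let $C_a$ be the common zero set of the first $m-1$ components of $Ug_a$. Call $(f,U,g)$ \emph{admissible} if each $C_a$ is a transverse intersection, meets $\HH$ in a finite set, and misses all the sets $T_0=T_j=0$.

In that case each $x_j:C_a\to\C\PP^1$ is a finite map. Let $B_{a,j}\subset\C$ consist of $0$, the finite critical values of this map, and its finite values on $C_a\cap\HH$. Put
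$$\mathcal N=\{2^{-i}(\zeta/2+\zeta'):0\le i\le N^2,\ \zeta\in\Z[\sqrt{-1}],\ |\zeta|\le\lambda^{-3},\ (\zeta')^N=1\}.$$
A \emph{sample point} is a point $\xi\in C_a$ with $x_j(\xi)\in B_{a,j}+\mathcal N$, for some $a$ and $j$. There are finitely many sample points, and they do not depend on $g''$.

\begin{lem}\label{sample}
Let $f,g$ satisfy {\rm(i)--(iii)}. There is a unitary $U$ such that $(f,U,g)$ is admissible and the following holds. For each $z\in\Gamma_a$ there are $N$ sample points $\xi$ at which $|g''(\xi)|\le\eta\lambda^{-4}$, and for which
\begin{equation}\label{control}
|\sigma(z)|\le N^C\max_\xi|\sigma(\xi)|+\eta\|\sigma\|\qquad(\sigma\in H_N).
\end{equation}
\end{lem}

\begin{proof}
\emph{Choice of $U$.} By (ii) and ampleness, $F=[f:g]:M\to\C\PP^m$ is a finite morphism. Its critical values and $F(\HH)$ lie in a hypersurface $\mathcal D$ of degree $O(N^m)$. Put $R_0=\eta\lambda^{-3}$. By Lelong's volume bounds, $\mathcal D\cap\{|c|\le3R_0\}$ is covered by $CN^m\lambda^{2-2m}$ balls of radius $\lambda R_0$.

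Choose $v$ uniformly in the shell $R_0\le|v|\le2R_0$. The circle $\{\eta a+e^{\sqrt{-1}t}v\}$ comes within $2\lambda R_0$ of a given point with probability $O(\lambda^{2m-1})$. So with probability $1-o(1)$ all these circles stay at distance at least $\lambda R_0$ from $\mathcal D$. Let $U$ be unitary with $Uv=(0,\dots,0,R)$, where $R=|v|$. Then $C_a$ is the preimage of the line through $\eta a$ in direction $v$. Since $\eta a$ is a regular value outside $F(\HH)$, Bertini's theorem gives admissibility for almost every $v$. Fix $v$ with both properties.

\emph{A disc through $z$.} Since $z$ is at distance at least $r_0$ from $\HH$, some $x=x_j$ has $|x(z)|\le C$ and derivative of size at least $c$ along $C_a$ at $z$. Let $\rho\le1$ be the largest radius for which the inverse branch of $x$ at $z$ extends to a map $\psi$ from $\{|t-x(z)|<\rho\}$ into $C_a\setminus\HH$. By (\ref{nondeg}), (B1) and the inverse function theorem, $\rho\ge\eta^C$. If $\rho<1$, the boundary circle contains a point of $B_{a,j}$. In either case some $\beta\in B_{a,j}$ has $|x(z)-\beta|\le C\rho$.

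Let $\Delta=\{|t-x(z)|<\lambda\rho\}$. By (\ref{hyp}), $\psi(\Delta)$ is within $C\lambda$ of $z$, and $|f|\ge N^{-C}$ at that distance from $z$. So for $\sigma\in H_N$ the function $\tilde\sigma=(\sigma/f)\circ\psi$ is holomorphic on $\Delta$ and bounded by $N^C\|\sigma\|$. Put $F_a=Ug_a/f$, and let $\phi$ be the last component of $F_a\circ\psi$. Let $O$ be the component of $\{t\in\Delta:|\phi(t)|<R\}$ containing $x(z)$.

\emph{The set $O$ is not relatively compact in $\Delta$.} Suppose it is. Put $R'=\lambda^2R_0=\eta/\lambda$. In coordinates $c=(c',c'')\in\C^{m-1}\times\C$ consider a cylinder and a Hartogs figure,
$$P=\{|c'|<R',\ |c''|<R\},\qquad Q=\{c\in P:|c'|<\ep_0\text{ or }|c''|>R-R'\}.$$
The set $\psi(O)$ is a component of the preimage under $F_a$ of the axis $P\cap\{c'=0\}$. The map $F_a$ is unramified over the $\lambda R_0$-neighborhood of the boundary circle of this axis, and its inverse branches there omit $\HH$. For small $\ep_0$, the component $Y$ of $F_a^{-1}(Q)$ containing $z$ thus consists of a thin neighborhood of $\psi(O)$ and of points reached from $\psi(\partial O)$ by continuing inverse branches over a distance at most $2R'$. By (\ref{hyp}), $Y$ lies in a closed coordinate ball $B$ of radius $C\lambda$ about $z$.

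The fibers $Y_c$ of $Y\to Q$ define a holomorphic map from $Q$ to a symmetric power of $\C^m$, which is an affine variety. By Hartogs' theorem it extends to $P$. By the maximum principle in $c''$, we have $Y_c\subset B$ for all $c\in P$. Hence $\{y:y\in Y_{F_a(y)}\}$ is a closed analytic subset of $F_a^{-1}(P)$ that lies in $B$ and contains the open set $Y$. It contains the whole component of $z$ in $F_a^{-1}(P)$. On the boundary of that component $|g_a|\ge R'|f|>\eta\lambda^{-1/2}$. So $z$ is stable, a contradiction.

\emph{The sample points.} We now know that $|\phi|<R$ on a path from $x(z)$ to the circle of radius $\lambda\rho/2$. By Beurling's projection theorem, in the disc slit along this path, that circle has harmonic measure at most $C\sqrt\lambda$ at points within $\lambda^2\rho$ of $x(z)$. At such points
$$|\phi|\le R\,(N^C/R)^{C\sqrt\lambda}\le2R,$$
and therefore $|g''\circ\psi|\le\eta\lambda^{-4}$.

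Choose $i$ with $\lambda^2\rho/4<2^{-i}\le\lambda^2\rho/2$, and $\zeta\in\Z[\sqrt{-1}]$ with $|\beta+2^{-i}\zeta/2-x(z)|\le2^{-i-1}$. Then $i\le N^2$ and $|\zeta|\le C\lambda^{-2}$. The $N$ nodes $\beta+2^{-i}(\zeta/2+\zeta')$, $(\zeta')^N=1$, lie within $\lambda^2\rho$ of $x(z)$, and their images under $\psi$ are sample points. Lagrange interpolation at these nodes gives
$$|\tilde\sigma(x(z))|\le CN\max_{\rm nodes}|\tilde\sigma|+(C\lambda)^N\sup_\Delta|\tilde\sigma|,$$
which implies (\ref{control}).
\end{proof}

\subsection{Proof of Proposition \ref{structure}}

Let $\Xi$ be the set of all points given by Lemma \ref{sample}, so $|\Xi|\le N^C$. Let $W$ be the span of the singular vectors of the evaluation map $H_N\to\C^\Xi$ with singular values less than $\eta^{1-1/(2p)}$, including the kernel. By (\ref{control}) and (\ref{many}), Lemma \ref{count} applies to $W$. For $p$ large it gives
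$$\dim W^\perp\ge b:=\lceil\delta'd_N\rceil+m^2.$$
Fix a $b$-dimensional subspace of $W^\perp$, and choose $\xi_1,\dots,\xi_b\in\Xi$ to maximize the modulus of the determinant of evaluation on it. By Cramer's rule, evaluation at these points has an inverse of norm at most $N^C\eta^{-1+1/(2p)}$ on that subspace. So we can make $g''$ vanish at all the $\xi_i$ by changing it by at most $N^C\lambda^{-4}\eta^{1/(2p)}$. This affects neither admissibility nor the sample points.

Let $X_N$ be the Zariski closure of the set of $g\in H_N^m$ with the following property: for some admissible $(f,U,g)$, the section $g''$ vanishes at $b$ sample points that impose independent conditions on $H_N$. We have shown that $s$ is within $\eta^{1/(3p)}$ of $X_N$, so we take $\theta=\ep/(3p)$. For fixed $(f,U,g')$, the possible $g''$ lie in finitely many subspaces of codimension $b$. Thus
$$\dim X_N\le m^2+md_N-b\le(m-\delta')d_N.$$

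It remains to bound the degree. Cover $M$ by finitely many affine open sets on which $L$ and $T^*M$ are trivial. Since the section ring is finitely generated, sections of $L^N$ are given there by polynomials of degree $O(N)$. A sample point $\xi$ is described by $a$, $j$, an element of $\mathcal N$, and an element of $B_{a,j}$. The last is either $0$ or $x_j(y)$, where $y\in C_a$ is critical for $x_j$ or lies on $\HH$.

Fix $f$. For each $\xi_i$ fix $a$, $j$, the element of $\mathcal N$, one of these three alternatives, and affine charts for $\xi_i$ and $y_i$. There are at most $\lambda^{-Cd_N}$ such choices. For each, the possible $(g,U,(\xi_i,y_i)_i)$ form a Zariski open subset of a set defined by $O(d_N)$ equations of degree $O(N)$. By B\'ezout's inequality its closure has degree at most $N^{Cd_N}$, and linear projection does not increase the degree \cite{He}. Hence $\deg X_N\le\exp(C\sqrt Nd_N)$.\qed

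\subsection{Proof of Theorem \ref{sharp}(a) and Corollary \ref{onb}}

Fix a smooth $\chi:M\to[0,1]$ and $\ell\alpha<\delta'<\delta<\delta''$. Let $\mathcal B_N$ be the event that $\mu_S(\chi)\ge\bar\chi+\delta''$ for some $S\in\G_\ell(\V_N)$. We show that
\begin{equation}\label{prob}
\operatorname{Prob}(\mathcal B_N)\le e^{-cNd_N}.
\end{equation}
By (\ref{gauss}) we may discard the event $\|G\|>N^{m+1}$. Let $t$ be an independent standard Gaussian $(m-\ell)$-tuple. Suppose that $G\in\mathcal B_N$, with $S$ spanned by $Gy$ for an orthonormal frame $y$. By Lemma \ref{perturb}(b), with probability at least $\frac12$ in $t$, the tuple $N^{-m-2}(Gy,t)$ satisfies the hypotheses of Proposition \ref{structure}.

Put $\rho=e^{-\theta N}$ and fix a $\rho$-net of frames, of size $(C/\rho)^{2\ell k_N}$. For some $y'$ in the net, $N^{-m-2}(Gy',t)$ is then within $2\rho$ of $X_N\cap\{\|g\|\le2\}$. By Lelong's volume bounds this set is covered by $\deg X_N\,(C/\rho)^{2\dim X_N}$ balls of radius $\rho$. For fixed $y'$, the tuple is a Gaussian vector in $H_N^m$ with density at most $N^{Cd_N}$. The total probability is therefore at most
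$$\exp(C\sqrt Nd_N)\,\rho^{2(\delta'd_N-\ell k_N)}.$$
This proves (\ref{prob}). Apply the Borel--Cantelli lemma to $\chi$ and $1-\chi$, for a countable dense family of $\chi$ and rational $\delta''$. Theorem \ref{sharp}(a) follows.

The span of any given $k_N$ vectors of a Haar random basis is a random linear system, and (\ref{prob}) survives a union over $2^{d_N}$ choices. This gives the first assertion of Corollary \ref{onb}. For the second, any cluster point $\omega_u$ satisfies $dd^cu\wedge\omega^{m-1}=0$, so $u$ is constant.\qed

\section{Extremal sections}

Throughout this section $k_N/d_N\to\alpha$.

\subsection{Sections with prescribed size}

\begin{lem}\label{exist}
Let $w$ be smooth with $\omega_w>0$, and let $\kappa>0$ satisfy
$$\int_{\{w>-\kappa\}}\omega_w^m>(1-\alpha)\int_M\omega^m.$$
Let $\sigma_N\in H_N$ be unit vectors. Almost surely, for large $N$, the space $\V_N$ contains a section $s=a\sigma_N+\sigma'$ with
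$$N^{-C}\le|a|\le1,\qquad|\sigma'|\le N^Ce^{N(w+\kappa)},\qquad\int\log\frac{|s|}{|\sigma_N|}\,dV\ge-\kappa N.$$
\end{lem}

\begin{proof}
Apply (B3) to the metric $he^{-2w}$, with $L^2$ norm $\|\cdot\|_w$, and to the set $\{w>-\kappa\}$. We get a subspace $E'$ of dimension greater than $d_N-k_N$ on which $\|\sigma\|_w\le Ce^{\kappa N}\|\sigma\|$. By (B1), its elements satisfy $|\sigma|\le N^Ce^{N(w+\kappa)}\|\sigma\|$.

Put $E=\C\sigma_N\oplus(E'\cap\sigma_N^\perp)$. Then $\V_N\cap E\ne0$. A uniformly chosen unit vector $s$ of this intersection is uniformly distributed on the unit sphere of $E$, by unitary invariance. So a linear functional $\Phi$ on $E$ satisfies $|\Phi(s)|<t\|\Phi\|$ with probability at most $d_Nt^2$. This gives the bound on $a$ outside an event of probability $N^{-2}$. Applied to evaluation at $z$, it gives $E(\log^+|\sigma_N(z)/s(z)|)^2\le C\log^2N$. The last assertion thus fails with probability $O(N^{-2}\log^2N)$, which is summable.
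\end{proof}

\subsection{Proof of Theorem \ref{sharp}(b)}

Choose disjoint open sets $U_1,\dots,U_\ell$ with $\beta/\ell<\vol U_j<\alpha$. We find a compact set $K_j\subset U_j$, whose interior has volume greater than $\beta/\ell$, and a section $s_j\in\V_N$ without zeros on $K_j$. This suffices. Indeed, these conditions are open, and by Bertini's theorem the tuples spanning elements of $\G_\ell(\V_N)$ are almost surely dense in $\V_N^\ell$.

Fix $j$. Let $w\le0$ be smooth, supported in $U_j$, and equal to a constant $-\ep$ on an open set $U'$ of volume greater than $\beta/\ell$. Scaling $w$ down, we have $\omega_w>0$. It satisfies the hypothesis of Lemma \ref{exist} for every $\kappa>0$.

By Vitali's covering theorem there are finitely many disjoint sets $B_i=\{\varrho_i\le r_i\}\subset U'$, with $r_i<\ep$ and total volume greater than $\beta/\ell$. Here $\varrho_i$ is a local potential of $\omega_w$ comparable to the squared distance from a point. Take $\kappa$ so small that the interior of $K_j=\bigcup_i\{\varrho_i\le r_i-4\kappa\}$ still has volume greater than $\beta/\ell$.

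On $B_i$ choose a holomorphic frame $e_i$ of $L$ with $\log|e_i|=w-\varrho_i+r_i-\kappa$, which is negative. Choose a cutoff $\chi_i$ supported in $B_i$ and equal to $1$ on $\{\varrho_i\le r_i-\kappa\}$. Then $|e_i|\le e^w$ on the support of $\bar\partial\chi_i$. H\"ormander's estimate gives a holomorphic section $\sum\chi_ie_i^N-v$ with $\|v\|_w\le C$, and its $L^2$ norm is bounded. On $K_j$ we have $|v|\le N^Ce^{Nw}$, since $v$ is holomorphic nearby, while $|e_i^N|\ge e^{N(w+3\kappa)}$. Normalizing, we obtain a unit vector $\sigma_N$ with $|\sigma_N|\ge ce^{N(w+3\kappa)}$ on $K_j$. The section given by Lemma \ref{exist} has no zero there.\qed

\subsection{Proof of Theorem \ref{limits}}

Let $s_N\in\V_N$ be unit vectors. By (B1), the $\omega$-psh functions $\frac1N\log|s_N|$ have suprema tending to $0$. So every cluster point of $\frac1NZ_{s_N}$ is $\omega_u$, where $u$ is an $L^1$ cluster point of these functions and $\sup u=0$.

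Suppose the open set $\{u<0\}$ has volume greater than $\alpha$. Choose $U\Subset\{u<0\}$ with $\vol U>\alpha$ from a fixed countable family of open sets. Let $E_N$ be given by (B3), with $\dim E_N\ge k_N+cd_N$. By Hartogs' lemma, $\|P_{E_N}s_N\|\le e^{-cN}$ along the subsequence. On the other hand, $P_{E_N}G$ is a Gaussian matrix with at least $cd_N$ more rows than columns. Outside an event of probability $e^{-cd_N}$, its least singular value is at least $c\sqrt{d_N}$ and $\|G\|\le C\sqrt{d_N}$; see \cite{Ve}. So almost surely $\|P_{E_N}s\|\ge c\|s\|$ on $\V_N$ for large $N$, a contradiction.

Conversely, let $u$ be as in the theorem. By separability and a diagonal argument, it suffices to approximate this one $u$ in $L^1$, to a given accuracy, almost surely for all large $N$. If $u=0$, use the first column of $G$. Otherwise replace $u$ by $(1-t)\max(u,-1/t)$ with $t$ small. We may then assume that $u$ is bounded and $\omega_u\ge t\omega$.

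Fix $\kappa>0$. By the theorem of Di Nezza and Trapani \cite{DT}, $\omega_u^m=\omega^m$ on $\{u=0\}$. The set $\{-\kappa<u<0\}$ has positive volume, because $u$ is a nonconstant $W^{1,2}$ function with essential supremum $0$. As $\omega_u^m\ge t^m\omega^m$, we get
$$\int_{\{u>-\kappa\}}\omega_u^m>(1-\alpha)\int_M\omega^m.$$
Approximate $u$ by a decreasing sequence of smooth strictly $\omega$-psh functions. By the Bedford--Taylor convergence theorem (see \cite{GZ} for both facts), one of them, $w$, satisfies the hypothesis of Lemma \ref{exist} together with $u\le w\le\kappa$ and $\|w-u\|_{L^1}\le\kappa$.

Choose $\sigma_N^*$ with $\|\sigma_N^*\|_w=1$ and $\frac1N\log|\sigma_N^*|\to w$ in $L^1$. Random sections for the metric $he^{-2w}$ will do, by (B1) and the estimate in the proof of Lemma \ref{exist}. Then $\frac1N\log\|\sigma_N^*\|\to\sup w\in[0,\kappa]$. Lemma \ref{exist}, applied to $\sigma_N^*/\|\sigma_N^*\|$, gives $s_N\in\V_N$ with
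$$\frac1N\log|s_N|\le w+2\kappa,\qquad\int\frac1N\log|s_N|\,dV\ge\int w\,dV-3\kappa.$$
Hence $\|\frac1N\log|s_N|-u\|_{L^1}\le8\kappa$.\qed

\end{document}
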